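\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\OC}{\mathcal C}
\newcommand{\OD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title{Specialization of vector bundles on trees of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine when a vector bundle on a chain of rational curves, in particular on $\PP^1$, specializes to a given vector bundle on a tree of rational curves. Semicontinuity of cohomology, stated by Smith to be the only obstruction for $\PP^1$, is not sufficient in rank at least 3. In every rank, we classify the families of trees on which it is sufficient.
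\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of any characteristic, and put $R=k[[t]]$, $K=k((t))$ and $\Delta=\Spec R$. A \emph{tree} is a connected projective nodal curve of arithmetic genus 0. An \emph{end} of a tree is a component containing at most one node, and a \emph{chain} is a tree with at most two ends. A \emph{family} is a flat projective morphism $\OC\to\Delta$ whose special fiber $C$ is a tree. Its generic fiber $C'$ is a tree of copies of $\PP^1_K$.

At a node of $C$ the total space is formally $xy=t^n$ with $1\le n\le\infty$, where $t^\infty=0$. We call $n$ the \emph{thickness} of the node, and call the node \emph{persistent} if $n=\infty$. Cutting $C$ at its persistent nodes gives its \emph{pieces} $C_j$. The family $\OC$ is glued along sections from families $\OC_j$ with special fibers $C_j$, whose generic fibers $C'_j$ are the components of $C'$.

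\begin{question}\label{question}
Let $E$ and $E'$ be vector bundles on $C$ and $C'$. When does $E'$ \emph{specialize} to $E$ along $\OC$, in the sense that some vector bundle on $\OC$ has special fiber $E$ and generic fiber $E'$?
\end{question}

This is Smith's question \cite[Question 1.1]{Smi20}, except that we prescribe the family. For $C'=\PP^1$, the rank two case goes back to Coskun's work on scrolls \cite[Section 4]{Cos06}, and Ran \cite{Ran20} gave conditions forcing $E'$ to be balanced. Deopurkar observed that a specialization in rank two may require a singular total space; see the remark after \cite[Example 1.3]{Smi20}.

A line bundle $L$ on $C$ extends to $\OC$, and the generic fiber $L'$ of the extension has degree $\deg L|_{C_j}$ on $C'_j$. We say that $(E',E)$ \emph{satisfies} (S) if the two bundles have the same rank, $\deg E|_{C_j}=\deg E'|_{C'_j}$ for all $j$, and
\begin{equation}\tag{S}
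h^0(C,E\otimes L)\ge h^0(C',E'\otimes L')\quad\text{for all line bundles $L$ on $C$.}
\end{equation}
This condition is necessary for specialization. By Riemann--Roch and Serre duality, it is preserved on dualizing both bundles. Smith's main theorem \cite[Theorem 1.2]{Smi20} states that if $C'=\PP^1$, then (S) implies that $E'$ specializes to $E$ along some family. This turns out to be false in rank three.

\begin{example}\label{example}
Let $X=\PP^1$. Take general maps $u:\OO(-2)\to\OO^3$ and $v:\OO^3\to\OO(2)$. Each is given by a basis of $H^0(\OO(2))$, and the quartic $vu$ has four distinct zeros $p_i$. Form $C$ by attaching a line $T_i$ to $X$ at each $p_i$. Let $E$ be $\OO^3$ on $X$ and $\OO(1)\oplus\OO\oplus\OO(-1)$ on $T_i$, with $\OO(1)$ glued to the image of $u(p_i)$ and $\OO(1)\oplus\OO$ to the kernel of $v(p_i)$. Then $u$ and $v$ extend to a line subbundle $M\to E$ of degree 2 and a quotient line bundle $E\to Q$ of degree $-2$. Hence
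\[
h^0(E\otimes L)\ge \deg L+3,\qquad h^1(E\otimes L)\ge 1-\deg L .
\]
Together with Riemann--Roch, these inequalities give (S) for $E'=\OO(2)\oplus\OO\oplus\OO(-2)$.

Any map $M\to E$ restricts on $X$ to $Au$, where $A$ is a constant matrix having the four vectors $u(p_i)$ as eigenvectors. No three of them are dependent, so $A$ is scalar. Thus $\dim\Hom(M,E)=1$, and dually $\dim\Hom(E,Q)=1$. The same dimensions occur for $E'$. In a specialization, therefore, both maps would extend over the family. Their composite would vanish on the generic fiber, where it is a map $\OO(2)\to\OO(-2)$. But $vu\neq0$. So $E'$ does not specialize to $E$ along any family.
\end{example}

The step that fails is in the proof of \cite[Theorem 3.4]{Smi20}, where (S) is passed to the quotient by a line subbundle of maximal degree. In the example, $\Hom(E/M,Q)=0$, although $E'/\OO(2)$ maps onto $\OO(-2)$.

A correct criterion has to treat the subbundles of all ranks at once. Flags are complete, and vectors in $\ZZ^r$ are compared coordinatewise. For flags $F,G$ in an $r$-dimensional space, put
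\[
\delta(F,G)=\bigl(m-\dim(F_m\cap G_m)\bigr)_{1\le m\le r}.
\]
For a flag $F$ of subbundles, put $\deg F=(\deg F_m)_{1\le m\le r}$. Let $E$ be a bundle on a tree with some marked smooth points. A \emph{broken flag} $F$ of $E$ consists of a flag of subbundles $F^X$ of $E|_X$ for each component $X$, and a flag $F[q]$ in the fiber $E(q)$ for each mark $q$. Its degree is
\[
\deg F=\sum_X\deg F^X-\sum_{\substack{\text{nodes}\\ x=X\cap Y}}\delta\bigl(F^X(x),F^Y(x)\bigr)-\sum_{\substack{\text{marks}\\ q\in X}}\delta\bigl(F^X(q),F[q]\bigr).
\]
A pair of flags $(F,G)$ is \emph{at least as special} as $(F',G')$ if $\dim(F_l\cap G_m)\ge\dim(F'_l\cap G'_m)$ for all $l,m$. The two pairs have the same \emph{relative position} if equality always holds.

Suppose $C'$ is a chain $C'_1\cup\dots\cup C'_n$, and let $q_j$ be the node between the $j$th and $(j+1)$st pieces, in either fiber. Vector bundles on chains of projective lines split over any field \cite{MT16}, so $E'=M_1\oplus\dots\oplus M_r$ with $M_i$ line bundles. Put $a_{ij}=\deg M_i|_{C'_j}$. For each $j$, list the $M_i$ in decreasing lexicographic order of $(a_{ij},a_{i,j-1},\dots,a_{i1},i)$. Let $\Lambda^j_m\subset E'|_{C'_j}$ be the sum of the first $m$ of them.

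\begin{theorem}\label{flagMain}
Suppose $C'$ is a chain and $C$ is any tree. Let $E$ and $E'$ have rank $r$ and the same degree on each piece. If $E'$ specializes to $E$ along $\OC$, then there are broken flags $F^j$ of $E$ on the pieces $C_j$, marked at their persistent nodes, such that
\begin{enumerate}
\item $\deg F^j\ge\deg\Lambda^j$ for all $j$;
\item $(F^j[q_j],F^{j+1}[q_j])$ is at least as special as $(\Lambda^j(q_j),\Lambda^{j+1}(q_j))$ for all $j<n$.
\end{enumerate}
The converse holds if every node of $C$ has thickness at least $r$.
\end{theorem}

Base change makes the nodes as thick as we like, so this answers Smith's question whenever $C'$ is a chain. In particular, $\bigoplus\OO(a_i)$ on $\PP^1$, with $a_1\ge\dots\ge a_r$, specializes along some family to a bundle $E$ of the same rank and degree if and only if $E$ has a broken flag of degree at least $(a_1,a_1+a_2,\dots)$. Theorem \ref{anyThickness} gives a version of the criterion for arbitrary thickness, including regular total spaces.

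Our second result gives the exact range in which semicontinuity is enough, with no hypothesis on either fiber.

\begin{theorem}\label{classification}
Let $\OC$ be a family and let $r\ge2$. Condition \textup{(S)} implies specialization along $\OC$ for all pairs of bundles of rank $r$ if and only if every node of $C$ has thickness at least $r$ and one of the following holds:
\begin{enumerate}
\item $r=2$ and $C'$ has at most three ends;
\item $r=3$, $C'$ is a chain, and $C$ has at most three ends;
\item $r\ge4$ and $C$ is a chain.
\end{enumerate}
\end{theorem}

Thus the statement of \cite[Theorem 1.2]{Smi20} holds for a tree $C$ in rank $r\ge2$ exactly when $r=2$, or $r=3$ and $C$ has at most three ends, or $C$ is a chain. In these cases any smoothing with $A_{r-1}$ singularities at the nodes realizes all the specializations, and no milder singularity does.

\begin{remark}
If $C'$ is not a chain, we obtain an exact criterion for individual pairs $(E',E)$ only in case (1). For such $C'$ the question contains the problem of describing orbit closures of triples of flags; see the remark after Proposition \ref{moduli}.
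\end{remark}

The idea of enlarging the tree, lifting extensions of line bundles and blowing down is Smith's, and Lemma \ref{pruning} is a variant of \cite[Lemma 3.1]{Smi20}. On a fixed smooth curve, degenerate flags are a standard way to describe closures of Harder--Narasimhan strata \cite{Sch15,Lin25}. The proof of Lemma \ref{contract} is modeled on the lifting property of the Bruhat order.

Section \ref{prelim} collects facts about families and flags. We prove Theorem \ref{flagMain} in Section \ref{flagProof} and Theorem \ref{classification} in Section \ref{classProof}.

\section{Preliminaries}\label{prelim}
\subsection{Lifting and descending vector bundles}
A \emph{marked family} is a family with finitely many disjoint sections in its smooth locus. Let $\OD$ be a family with special fiber $D$ and smooth generic fiber. Its minimal resolution replaces a node of thickness $n$ by a chain of $n-1$ lines of multiplicity one. A \emph{model} $f:\tilde\OD\to\OD$ is obtained from the minimal resolution by finitely many blow-ups of closed points. Its reduced special fiber $\tilde D$ is a tree.

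\begin{lemma}\label{lift}
Let $\mathcal X$ be a family or a model. A vector bundle on the reduced special fiber, with a filtration by subbundles, extends to $\mathcal X$ together with its filtration.
\end{lemma}
\begin{proof}
Coherent sheaves on $\mathcal X$ have no $H^2$. So the graded pieces extend to every infinitesimal neighborhood, and then to $\mathcal X$ by Grothendieck's existence theorem. The same vanishing makes restriction surjective on $H^1$, so the successive extension classes lift, as in \cite[Lemma 3.3]{Smi20}.
\end{proof}

\begin{lemma}\label{descend}
Let $E$ be a vector bundle on $D$. Every extension of $f^*E$ from $\tilde D$ to a vector bundle on $\tilde\OD$ is the pullback of an extension of $E$ to $\OD$.
\end{lemma}
\begin{proof}
The map $f$ is a composite of contractions of reduced chains $Z$ to regular points or points of type $A$. For each of these, the ideal $I$ of $Z$ is generated by the maximal ideal of the point. The line bundles $I^a/I^{a+1}$ on $Z$ are thus globally generated and have no $H^1$. A vector bundle trivial on $Z$ is therefore trivial on its formal neighborhood, and descends by the theorem on formal functions. Descending step by step gives a bundle $\EE$ on $\OD$. Since $f_*\OO_{\tilde D}=\OO_D$, the identification $f^*(\EE|_D)=f^*E$ descends to $\EE|_D=E$.
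\end{proof}

\subsection{Pairs of flags}
\begin{lemma}\label{schubert}
Let $\mathcal V,\mathcal W$ be free $R$-modules of rank $r$ with flags of direct summands. Let $g_0$ be an isomorphism of their reductions under which the reduced flags are at least as special as a given pair $(F,G)$. Then $g_0$ lifts to an isomorphism $\mathcal V\to\mathcal W$ under which the flags over $K$ have the relative position of $(F,G)$.
\end{lemma}
\begin{proof}
In bases adapted to the flags, the relative position is a double coset $BwB\subset GL_r$, and the hypothesis says $g_0\in\overline{BwB}$. The case $w=1$ is clear. Otherwise take a reduced word $w=s_1\cdots s_l$ and let $P_i=B\cup Bs_iB$. Then $\overline{BwB}=P_1\cdots P_l$ and $BwB=(Bs_1B)\cdots(Bs_lB)$ \cite[Chapter 8]{Spr98}. Factor $g_0$ accordingly, and lift the $i$th factor to an element of $P_i(R)$ outside $B(R)$.
\end{proof}

The function $\delta$ satisfies the triangle inequality. Moreover, if $F$ is a flag of subbundles of a trivial bundle on $\PP^1$, then
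\begin{equation}\label{lower}
\delta(F(x),F(y))\le-\deg F\qquad\text{for all }x,y.
\end{equation}
Indeed, the summands of $F_m$ have nonpositive degree, so at least $m+\deg F_m$ of them are trivial, and these are constant subbundles. The next lemma attains the resulting bound on a short chain. The sum of the coordinates of $\delta$ is the depth statistic of Petersen and Tenner \cite{PT15}, and we use depth-reducing transpositions as they do, but many at a time.

\begin{lemma}\label{connect}
Any two flags $F,G$ in $k^r$ are joined by a chain of $r-1$ maps from $\PP^1$ to the flag variety, possibly constant, whose flags of subbundles have total degree $-\delta(F,G)$.
\end{lemma}
\begin{proof}
Choose a basis with $G_m=\langle e_1,\dots,e_m\rangle$ and $F_m=\langle e_{w(1)},\dots,e_{w(m)}\rangle$ for a permutation $w$. Then $\delta(F,G)_m=\#\{i\le m:w(i)>m\}$. Form a word by running through $i=1,\dots,r$, writing $\mathsf R$ if $w(i)>i$, writing $\mathsf L$ if $w(i)<i$, and skipping fixed points.

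If $i<i'$ give consecutive letters $\mathsf{RL}$, then $w(i)\ge i'$ and $w(i')\le i$. Exchanging these two values lowers $\delta_m$ by one for $i\le m<i'$ and leaves the other coordinates alone. The exchange is realized by the curve that replaces $e_{w(i)}$ by $xe_{w(i)}+ye_{w(i')}$ in $F_m$ for $i\le m<i'$. The corresponding subbundles have degree $-1$, and the others are constant. The intervals $[i,i']$ for different occurrences of $\mathsf{RL}$ are disjoint, so a single curve performs all these exchanges at once. Call this a round. It replaces each $\mathsf{RL}$ by $\mathsf{LR}$ and then deletes some letters.

For each way of cutting the word in two, count the $\mathsf R$'s on the left plus the $\mathsf L$'s on the right, and let $h$ be the largest count. A nonempty word begins with $\mathsf R$ and ends with $\mathsf L$. So $2\le h\le r$, and $h$ is attained only at cuts in the middle of an $\mathsf{RL}$. The exchanges lower the count at all such cuts and preserve it at the others, and deletions cannot raise $h$. Hence $h$ drops in each round, and the word is empty after at most $r-1$ rounds.
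\end{proof}

\subsection{Recognizing a bundle from its flags}
On $\PP^1$, a flag whose successive quotients have nonincreasing degrees splits. The automorphisms preserving it induce the whole Borel subgroup in any one fiber. This subgroup is transitive on the flags in a given relative position to the flag it fixes.

\begin{lemma}\label{rigid}
\begin{enumerate}
\item Let $C'$ be a chain, with $E'$ and $\Lambda^j$ as in the introduction. Let $V$ be a bundle on $C'$ with flags $G^j$ of $V|_{C'_j}$. If the $G^j$ have the same degrees and the same relative positions at the nodes as the $\Lambda^j$, then $V\cong E'$.
\item Let $E'$ be a bundle on $\PP^1_K$ with flags $G^1,G^2$ in its fibers at two rational points $q_1,q_2$. There is a flag of subbundles $\Lambda$ such that $(E',G^1,G^2)$ is, up to isomorphism, the only such triple admitting a flag of degree $\deg\Lambda$ with the relative positions of the pairs $(\Lambda(q_i),G^i)$.
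\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $C'_{\le j}=C'_1\cup\dots\cup C'_j$. Suppose $M_i$ precedes $M_{i'}$ in the $j$th list. Reading from $C'_j$ down to $C'_1$, the first nonzero degree of $M_i\otimes M_{i'}^{-1}$, if there is one, is positive. So there is a map $M_{i'}\to M_i$ on $C'_{\le j}$ that is nonzero at $q_j$. Thus automorphisms of $E'|_{C'_{\le j}}$ induce the whole stabilizer of $\Lambda^j(q_j)$.

We construct inductively an isomorphism $E'\to V$ over $C'_{\le j}$ taking $\Lambda^j$ to $G^j$. For $j=1$ both flags split. By the remarks before the lemma, there is an isomorphism over $C'_{j+1}$ taking $\Lambda^{j+1}$ to $G^{j+1}$ and $\Lambda^j(q_j)$ to $G^j(q_j)$. At $q_j$ it differs from the isomorphism over $C'_{\le j}$ by an element of the stabilizer of $\Lambda^j(q_j)$. We correct the latter isomorphism and glue.

(2) Let $\Lambda$ refine the Harder--Narasimhan filtration by the flags that $G^1$ induces on its graded pieces. Given a second triple, we may as above identify the bundles, the flags of subbundles, and the flags at $q_1$. Choose a splitting $\bigoplus\OO(a_i)$ of $\Lambda$ adapted to $G^1$. For $i<i'$ there is a map $\OO(a_{i'})\to\OO(a_i)$ that preserves $G^1$ and is nonzero at $q_2$. If $a_i>a_{i'}$, take one vanishing at $q_1$. If $a_i=a_{i'}$, any nonzero map works, by the choice of $\Lambda$. So the automorphisms preserving $\Lambda$ and $G^1$ induce the whole Borel subgroup at $q_2$, and we can match the flags there too.
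\end{proof}

\section{Proof of Theorem \ref{flagMain}}\label{flagProof}
We first treat a single piece.

\begin{proposition}\label{piece}
Let $\OD$ be a marked family with smooth generic fiber, and let $E$ have rank $r$ on $D$. Fix $d\in\ZZ^r$ with $d_r=\deg E$, and a flag $G^q$ in $E(q)$ for each mark $q$. Consider the following statements.
\begin{enumerate}
\item[(a)] $E$ extends to a bundle on $\OD$ whose generic fiber has a flag of degree $d$ with limit $G^q$ along each marked section $q$.
\item[(b)] There are a model $f$, with special fiber $\sum\mu_YY$, and a flag $\Phi$ of subbundles of $f^*E$ on $\tilde D$, such that $\sum\mu_Y\deg\Phi|_Y=d$ and $\Phi$ equals $G^q$ at the point where the section $q$ meets $\tilde D$.
\item[(c)] $E$ has a broken flag $F$ with $\deg F\ge d$ and $F[q]=G^q$ for all $q$.
\end{enumerate}
Then \textup{(a)} and \textup{(b)} are equivalent and imply \textup{(c)}. If every node has thickness at least $r$, all three are equivalent.
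\end{proposition}
\begin{proof}
A flag as in (a) is a rational section of the flag bundle, and becomes a morphism on some model. Restricting it to $\tilde D$ gives (b), since degree is constant in flat families. Lemmas \ref{lift} and \ref{descend} show that (b) implies (a).

Given (b), restrict $\Phi$ to the strict transforms of the components of $D$, which have multiplicity one, and put $F[q]=G^q$. The bundle $f^*E$ is trivial on contracted components, so $\Phi$ has nonpositive degree on each of them. Over a node of $D$, consider the path joining the two strict transforms. Over a mark, consider the path joining the strict transform to the section. By \eqref{lower} and the triangle inequality, each path contributes at most the corresponding term $-\delta$ of $\deg F$. Hence $\deg F\ge d$.

Now assume (c) and the bound on thickness. Take the minimal resolution, and blow up $r-1$ times in succession the point where each section meets the special fiber. The special fiber is reduced, with a chain of at least $r-1$ lines over each node and each mark. By Lemma \ref{connect}, $F$ extends across these chains to a flag of subbundles of degree $\deg F$, with value $G^q$ at each section. To lower the $m$th coordinate of the degree by one, for $m<r$, blow up a general point of the special fiber. On the new line, let the $m$th member of the flag move through the pencil between its two neighbors. Repeating this, we reach degree $d$.
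\end{proof}

\begin{theorem}\label{anyThickness}
Let $\OC$ be any family whose generic fiber is a chain. Let $E$ and $E'$ have the same rank and the same degree on each piece. Then $E'$ specializes to $E$ along $\OC$ if and only if there are pairs of flags $(G^{j,-},G^{j,+})$ in $E(q_j)$, at least as special as $(\Lambda^j(q_j),\Lambda^{j+1}(q_j))$, with the following property. On each $\OC_j$, statement \textup{(b)} holds for $d=\deg\Lambda^j$, the flag $G^{j-1,+}$ at $q_{j-1}$ if $j>1$, and the flag $G^{j,-}$ at $q_j$ if $j<n$.
\end{theorem}
\begin{proof}
We may replace (b) by (a). Given a specialization, let $G^{j,-}$ and $G^{j,+}$ be the limits of $\Lambda^j(q_j)$ and $\Lambda^{j+1}(q_j)$. Dimensions of intersections can only rise in the limit.

Conversely, (a) gives extensions $\EE_j$ of $E|_{C_j}$ with flags on their generic fibers. By Lemma \ref{schubert}, the gluing map of $E$ at $q_j$ lifts to an isomorphism $\EE_j|_{q_j}\to\EE_{j+1}|_{q_j}$ under which these flags have the relative position of $\Lambda^j(q_j)$ and $\Lambda^{j+1}(q_j)$. The glued bundle has special fiber $E$. Its generic fiber is $E'$ by Lemma \ref{rigid}(1).
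\end{proof}

\begin{proof}[Proof of Theorem \ref{flagMain}]
Combine Theorem \ref{anyThickness} with the comparison of (b) and (c) in Proposition \ref{piece}.
\end{proof}

The stack of rank $r$ bundles on $\OC/\Delta$ is algebraic, quasi-separated and locally of finite type over $\Delta$; compare \cite[Section 2.1]{Smi20}.

\begin{corollary}\label{closure}
Suppose $C'$ is a chain and all nodes have thickness at least $r$. If $E$ lies in the closure of $E'$ in this stack, then $E'$ specializes to $E$ along $\OC$.
\end{corollary}
\begin{proof}
The specialization of points lifts to a smooth noetherian chart. So it is realized over a discrete valuation ring dominating $R$, which we may take to be $k_1[[s]]$ with $k_1\supset k$ algebraically closed. Theorem \ref{flagMain} gives broken flags over $k_1$. Broken flags with prescribed degrees on components and prescribed relative positions at nodes and marks form a $k$-scheme of finite type. This scheme has a $k_1$-point, hence a $k$-point. Now apply the converse part of Theorem \ref{flagMain}.
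\end{proof}

\section{Proof of Theorem \ref{classification}}\label{classProof}
We prove sufficiency in the first three subsections, where all nodes are assumed to have thickness at least $r$. The fourth proves necessity.

\subsection{Chains}\label{chains}
A \emph{flagged bundle} on a marked tree is a bundle $E$ with a flag $G^q$ in $E(q)$ for each mark $q$. For $\mathbf m=(m_q)$ with $0\le m_q\le r$, let $E_{\mathbf m}\subset E$ be the sheaf of sections whose value at each $q$ lies in $G^q_{m_q}$. A pair of flagged bundles satisfies (S) if all the pairs $(E'_{\mathbf m},E_{\mathbf m})$ do. Call a marked family \emph{good} if, for flagged bundles of rank $r$, condition (S) implies that $E$ is in the closure of $E'$ in the stack of flagged bundles.

Let $V^-\subset V\subset V^+$ be bundles, where $V^+/V^-$ is a vector space supported at a mark and $V^+/V$ has dimension $c$. Then
\begin{equation}\label{generic}
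h^0(V)\ge\max\bigl(h^0(V^-),\,h^0(V^+)-c\bigr),
\end{equation}
with equality for general $V$. Since $K$ is uncountable, on $C'$ we can arrange countably many such equalities at once.

Suppose $Y\ne C$ is an end of $C$ containing exactly one mark. Contracting $Y$ gives a marked family $\bar\OC$, in which that mark lies at the image of $Y$. This is Knudsen's contraction \cite{Knu83}, applied after stabilizing with auxiliary marks. It is an isomorphism on generic fibers unless the node on $Y$ is persistent, in which case it also contracts the corresponding end of $C'$.

\begin{lemma}\label{contract}
\begin{enumerate}
\item A good family remains good when a mark is forgotten.
\item Let $Y$ be an end of $C$ containing exactly one mark $q$. If $Y=C$, or if $\bar\OC$ is good, then $\OC$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At the forgotten mark, give $E$ any flag and $E'$ a very general one. By \eqref{generic}, condition (S) is preserved.

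(2) Let $(E',E)$ satisfy (S). We use induction on the dimension of the algebra $\End E$ of flag-preserving endomorphisms. The flag $G=G^q$ amounts to a sequence of bundles $E_i\subset E_{i+1}$, for $i\in\ZZ$, with
\[
E_0=E,\qquad E_{i+r}=E_i\otimes\OO(q),\qquad E_{m-r}/E_{-r}=G_m .
\]
Shifting the index, for both $E$ and $E'$, is an automorphism of the stack that preserves (S) and $\End E$. Let $U_i$ be the fiber at $q$ of the sum of the summands of highest degree of $E_i|_Y$.

Suppose first that some $U_i$ lies in the hyperplane $E_{i-1}/E_{i-r}$. Shift so that $i=0$, and let $m<r$ be least with $U_0\subset G_m$. Consider the pencil of flags that agree with $G$ except in the $m$th member. Choose $u\in U_0\setminus G_{m-1}$, and a functional $\xi$ vanishing on $G_m$ but not on $G_{m+1}$. Since $\xi$ kills $U_0$, there is a map from the lower summands of $E|_Y$ to the highest ones that equals $u\otimes\xi$ at $q$ and vanishes at the node of $Y$, if there is one. Extend it by zero to an endomorphism $\nu$ of $E$.

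The automorphisms $1+c\nu$, for $c\in k$, fix $G$ and are transitive on the rest of the pencil. So the other members of the pencil all give the same flagged bundle $E^\circ$, up to isomorphism. An endomorphism of $E^\circ$ preserves $G_{m-1}+U_0=G_m$, while $\nu\notin\End E^\circ$. Thus $\End E^\circ\subsetneq\End E$.

Let $E'^\circ$ be a very general member of the corresponding pencil through $E'$. By \eqref{generic}, the pair $(E'^\circ,E^\circ)$ satisfies (S). By induction, $E^\circ$ is in the closure of $E'^\circ$. The morphism forgetting the $m$th member of the flag is a $\PP^1$-bundle, hence closed. So the closure of $E'$ meets the pencil through $E$. It therefore contains $E$ or $E^\circ$, and $E$ is in the closure of $E^\circ$. This finishes the first case.

Now suppose that no $U_i$ lies in $E_{i-1}/E_{i-r}$. Then for every $i$, the splitting type of $E_{i-1}|_Y$ is obtained from that of $E_i|_Y$ by lowering a largest entry by one. As $i$ decreases, the entries at some stage become equal. After a shift, $E|_Y$ is therefore trivial.

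If $Y$ is a whole piece, let $Y'$ be the corresponding component of $C'$. Condition (S) gives $h^0(E'|_{Y'}(-1))=0$: use $L=\OO(-1)$ if $Y=C$, and otherwise take $L$ trivial on $Y$ and very negative elsewhere. So $E'|_{Y'}$, which has degree 0, is trivial too. This settles the case $Y=C$. In the other cases, both flagged bundles are pulled back from the fibers of $\bar\OC$, where they still satisfy (S). Pullback is a morphism of stacks and $\bar\OC$ is good, so $E$ is in the closure of $E'$.
\end{proof}

If $C$ is a chain, mark one end and contract the components one at a time. Lemma \ref{contract} shows that $\OC$ is good. By Corollary \ref{closure}, condition (S) then implies specialization, in every rank.

\subsection{Rank three}
Let $V$ be a three-dimensional space. Call nonzero subspaces $A\subset V$, $B\subset V^*$ a \emph{Schubert pair} if $B(A)=0$ or $\dim A+\dim B\ge5$. Let $\Omega(A,B)$ be the set of flags with $F_1\subset A$ and $F_2^\perp\subset B$. Every line in $A$ occurs as $F_1$ for some such flag, and every line in $B$ occurs as $F_2^\perp$. For a broken flag of degree $(d_1,d_2,d_3)$, write $\deg^*F=(d_1,d_2-d_3)$.

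\begin{lemma}\label{hopf}
Let $V$ be a rank three bundle on $\PP^1_k$ with Schubert pairs $(A_i,B_i)$ at marks $p_1,\dots,p_s$. Put
\begin{align*}
U_a&=\{u\in H^0(V(a)):u(p_i)\in A_i\text{ for all }i\},\\
W_b&=\{v\in H^0(V^*(b)):v(p_i)\in B_i\text{ for all }i\}.
\end{align*}
\begin{enumerate}
\item If $u\in U_a$ and $v\in W_b$ are nonzero and $vu=0$, the flag of subbundles they define extends to a broken flag $F$ with $F[p_i]\in\Omega(A_i,B_i)$ and $\deg^*F\ge(-a,-b)$.
\item The products $vu$ lie in the space $N\subset H^0(\OO(a+b))$ of sections vanishing at those $p_i$ where $B_i(A_i)=0$. If $c=\dim N>0$, then $\dim U_a+\dim W_b\ge3c+3-s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $F_1$ and $F_2^\perp$ be the saturations of $u$ and $v$. Choose $F[p_i]\in\Omega(A_i,B_i)$ to have the same line as $F(p_i)$ if $u(p_i)\ne0$, and the same plane if $v(p_i)\ne0$. A change of line or plane costs one. It occurs only at a zero of $u$ or $v$ respectively, where saturation gains at least one.

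(2) Suppose $B_i(A_i)=0$ at exactly $s_0$ marks, so that $c=a+b+1-s_0$. Each of these marks imposes at most four conditions on $(u,v)$, and each other mark at most one. By Riemann--Roch,
\[
\dim U_a+\dim W_b\ge3(a+b)+6-4s_0-(s-s_0)=3c+3-s.\qedhere
\]
\end{proof}

\begin{lemma}\label{tail}
Let $E$ have rank three on a chain $D$, marked at a point $p$ of an end. There are line bundles $L_1,L_2$ and a Schubert pair $(A,B)$ at $p$ with the following properties. Evaluation gives isomorphisms $H^0(E\otimes L_1)\cong A$ and $H^0(E^*\otimes L_2)\cong B$. Every flag in $\Omega(A,B)$ is $F[p]$ for a broken flag with $\deg^*F\ge(-\deg L_1,-\deg L_2)$.
\end{lemma}
\begin{proof}
Let $Y$ be the component containing $p$. If $Y=D$, we use Lemma \ref{hopf} with $s=0$. Otherwise apply induction to the rest of the chain, and use Lemma \ref{hopf} on $Y$ with $s=1$ and the resulting Schubert pair at the node.

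Take $a,b$ least with $U_a\ne0$ and $W_b\ne0$. Give $L_1,L_2$ these degrees on $Y$, and their inductive degrees elsewhere. By minimality, evaluation at $p$ is injective on $U_a$ and $W_b$. Let $A$ and $B$ be the images. If $c=0$, then $B(A)=0$. If $c>0$, then $6\ge\dim A+\dim B\ge3c+2$. So $c=1$, and a generator of $N$ is nonzero at $p$. In both cases $(A,B)$ is a Schubert pair, and $vu$ vanishes as soon as it vanishes at $p$. For each flag in $\Omega(A,B)$, Lemma \ref{hopf}(1) now gives a broken flag on $Y$ with that value at $p$. Join it to one on the rest of the chain with the same value at the node. The triangle inequality gives the bound on the degree.
\end{proof}

Let $r=3$, let $C'$ be a chain, and let $C$ have three ends. Then $C$ consists of a component $X$ with three chains attached. One of them, say $D$, contains no persistent node and is attached at a nonpersistent node $p$. Mark the other two ends of $C$ and contract their chains. By Lemma \ref{contract} and Corollary \ref{closure}, it suffices to show that the resulting family is good. So assume that $C=X\cup D$, that $C'=\PP^1_K$, and that there are two marks $q_1,q_2$, both on $X$.

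Let $(E',E)$ be flagged bundles satisfying (S), with flags $G'^i$ and $G^i$ at $q_i$. Take the flag $\Lambda$ of $E'$ given by Lemma \ref{rigid}(2). Let $\alpha_i$ be least with $\Lambda_1(q_i)\subset G'^i_{\alpha_i}$, and let $\beta_i$ be greatest with $G'^i_{\beta_i}\subset\Lambda_2(q_i)$. Since $\Lambda_1\subset\Lambda_2$, we have $\alpha_i\ne\beta_i+1$. So
\[
(A_i,B_i)=\bigl(G^i_{\alpha_i},(G^i_{\beta_i})^\perp\bigr)
\]
is a Schubert pair. For $F\in\Omega(A_i,B_i)$, the pair $(F,G^i)$ is at least as special as $(\Lambda(q_i),G'^i)$.

Apply Lemma \ref{hopf} on $X$ with $s=3$, using these two pairs and the pair at $p$ given by Lemma \ref{tail}. Choose $a,b$ by
\[
a+\deg L_1=-\deg\Lambda_1,\qquad b+\deg L_2=-\deg\Lambda_2^\perp.
\]
Since $\Lambda_1\subset E'_\alpha$, condition (S) gives $U_a\ne0$. The sections of $E^*$ with values in $B_1,B_2$ form the sheaf $(E_\beta)^*(-q_1-q_2)$, and the corresponding sheaf on $C'$ contains $\Lambda_2^\perp$. So the dual of (S) gives $W_b\ne0$.

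If $c>0$, then $\PP(U_a)\times\PP(W_b)$ has dimension at least $3c-2\ge c$. Hence the $c$ bilinear equations $vu=0$ have a solution on it. This is also true if $c=0$. Lemmas \ref{hopf}(1) and \ref{tail} now give a broken flag $F$ on $C$ with $\deg F\ge\deg\Lambda$ and $F[q_i]\in\Omega(A_i,B_i)$.

By Proposition \ref{piece}, $E$ extends to a bundle whose generic fiber has a flag of degree $\deg\Lambda$ with limits $F[q_i]$. By Lemma \ref{schubert}, the flags $G^i$ extend so that the generic relative positions are those of $(\Lambda(q_i),G'^i)$. The generic fiber is then the flagged bundle $E'$, by Lemma \ref{rigid}(2). So the family is good.

\subsection{Rank two}
Here a flag is a line, and by the degree of a broken flag we mean its first coordinate.

\begin{lemma}\label{pruning}
Let $E$ have rank two on a tree $D$ with marks $p,p_1,\dots,p_s$. Fix lines $\ell_i\subset E(p_i)$, and let $V\subset E$ be the sheaf of sections with values in these lines. There is a line bundle $N$ such that evaluation maps $H^0(V\otimes N)$ isomorphically onto a nonzero subspace $A\subset E(p)$. Moreover, each line in $A$ is $F[p]$ for a broken flag of degree at least $-\deg N$ with $F[p_i]=\ell_i$.
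\end{lemma}
\begin{proof}
Let $Y$ be the component containing $p$. Apply induction to each subtree attached to $Y$, with the attaching node in place of $p$. We now have a nonzero subspace at each node of $Y$ and at each $p_i\in Y$. Let the degree of $N$ on $Y$ be the least $a$ for which $E|_Y(a)$ has a nonzero section with values in these subspaces. By minimality, no such section vanishes at $p$. Saturate any such section. At each of the points above, use its value if that is nonzero, and otherwise any line of the given subspace. Continue on the subtrees by induction. A jump occurs only at a zero of the section, and is paid for by the saturation.
\end{proof}

Consider marked families for which the tree obtained from $C'$ by attaching a line at each mark has at most three ends. We show, by induction on the number of pieces, that (S) implies specialization of flagged bundles. With no marks, this is the required statement.

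Call a line subbundle $M$ of a flagged bundle $E'$ on $\PP^1_K$ \emph{rigid} if $\deg M-\deg(E'/M)\ge n-1$, where $n$ is the number of marked lines not in $M$. Then $H^1(M\otimes(E'/M)^*(-n))=0$, so $M$ has a complement containing those $n$ lines. Thus $E'$ is determined by the two degrees and the set of marks whose lines lie in $M$.

Suppose there is one piece, so that there are at most three marks. Assume first that a rigid $M$ exists. Apply Lemma \ref{pruning} to $E$, using an auxiliary point $p$ and the marks at which the line of $E'$ lies in $M$. As $h^0(V\otimes N(-p))=0$, condition (S) gives $-\deg N\ge\deg M$. By Proposition \ref{piece}, $E$ extends to a bundle whose generic fiber has a line subbundle of degree $\deg M$ with the given lines as limits at these marks. Extend the other marked lines so that generically they avoid this subbundle. The generic fiber is $E'$ by rigidity.

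If there is no rigid subbundle, then there are three marks, and one of the following holds:
\begin{itemize}
\item $E'=\OO(a)^2$ and the three lines are distinct;
\item $E'=\OO(a+1)\oplus\OO(a)$, no line lies in $\OO(a+1)$, and no subbundle $\OO(a)$ contains all three.
\end{itemize}
In each case these triples form a dense orbit of the automorphism group of the bundle. So it suffices to specialize the unflagged bundle, by the previous case, and extend the lines generally.

Now suppose there are several pieces. Some end $C'_1$ of $C'$ has at most one mark. Let $p$ be its node, and let $\OC^\circ$ be the union of the other $\OC_j$. Choose a line subbundle $M\subset E'|_{C'_1}$ of maximal degree, containing the marked line if possible. Then $\deg M-\deg(E'|_{C'_1}/M)\ge n$, with $n\le1$ defined as above. So $M$ is rigid, and automorphisms of the flagged bundle $E'|_{C'_1}$ induce the whole stabilizer of $M(p)$.

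Apply Lemma \ref{pruning} on $(C_1,p)$, using the mark if its line lies in $M$. Condition (S), for a line bundle equal to $N$ on $C_1$ and very negative elsewhere, gives $-\deg N\ge\deg M$. Taking line bundles very positive on $C_1$ shows that the restrictions to $\OC^\circ$ satisfy (S). We claim that there is a specialization on $\OC^\circ$ in which the limit $\ell$ of $M(p)$ is the value at $p$ of a broken flag on $C_1$ of degree at least $\deg M$, with the prescribed value at the mark if that was used.

If $-\deg N>\deg M$ or $A=E(p)$, every line of $E(p)$ is such a value, and the claim follows by induction. Otherwise $A$ is a line and $\deg N=-\deg M$. Apply (S) to line bundles restricting to $N$ on $C_1$, imposing the condition at the mark if it was used. On $C$, the resulting sections are exactly the sections on $C^\circ$ with value in $A$ at $p$. On $C'$, every section over $C'^\circ$ with value in $M(p)$ extends across $C'_1$ inside $M$. So (S) holds on $\OC^\circ$ with the additional mark $p$ and the lines $M(p)$ and $A$. Induction gives the claim with $\ell=A$.

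As in the case of one piece, there is now a specialization on $\OC_1$ in which $M(p)$ has limit $\ell$. Glue the two specializations by a lift of the gluing map of $E$ that matches these lines. The generic fiber is $E'$, because automorphisms on $C'_1$ induce the stabilizer of $M(p)$. This completes the induction, and the proof of sufficiency.

\subsection{Necessity}
\begin{proposition}\label{thin}
If some node has thickness $n<r$, then \textup{(S)} does not imply specialization in rank $r$.
\end{proposition}
\begin{proof}
Let the node be $X\cap Y$, in the piece $C_j$. Choose integers $b_1>\dots>b_r$ with gaps at least 2. Let $E$ be $\bigoplus\OO(b_i)$ on $X$ and on $Y$, and trivial on the other components. Glue so that the two Harder--Narasimhan flags at the node are
\[
F_m=\langle e_1,\dots,e_m\rangle,\qquad G_m=\langle e_2,\dots,e_{m+1}\rangle\qquad(m<r).
\]
Let $E'$ have splitting type $(2b_1-1,2b_2,\dots,2b_{r-1},2b_r+1)$ on $C'_j$ and be trivial on the other components. Let $d$ be the vector of partial sums of this type. The two flags, continued as constant flags, form a broken flag of degree $d$ on $C_j$. By Theorem \ref{flagMain}, there is a specialization on $\OC_j$ after the base change $t\mapsto t^r$. Pulling it back by the retraction $\OC\to\OC_j$ shows that $(E',E)$ satisfies (S).

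Suppose $E'$ specializes to $E$ along $\OC$ itself. Take a model of $\OC_j$ and a flag $\Phi$ as in Proposition \ref{piece}(b). A rank $m$ subbundle of $\bigoplus\OO(b_i)$ other than the Harder--Narasimhan one has degree at most $b_1+\dots+b_m-2$, and the components other than $X,Y$ contribute nonpositively. So $\Phi$ is the Harder--Narasimhan flag on $X$ and $Y$. Moreover, for $m<r$, the subbundle $\Phi_m$ is nonconstant on exactly one other component $Z_m$. This component has multiplicity one, and $\Phi_m$ has degree $-1$ on it.

Since $F_m\ne G_m$, the curve $Z_m$ lies on the path from $X$ to $Y$. Blowing up a node creates multiplicity at least two, so $Z_m$ is one of the $n-1$ curves of the minimal resolution. Let $m<r-1$. Then $Z_{m+1}$ cannot come before $Z_m$, since $F_m\not\subset G_{m+1}$. If $Z_m=Z_{m+1}$, then at a general point of this curve $\Phi_{m+1}$ contains both $F_{m+1}\cap G_{m+1}=\langle e_2,\dots,e_{m+1}\rangle$ and a vector $e_1+ce_{m+1}\in\Phi_m$. This would make $\Phi_{m+1}$ constant. Hence $Z_1,\dots,Z_{r-1}$ occur in strictly increasing order, contradicting $n<r$.
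\end{proof}

For bundles with fixed splitting types on the components, the numbers $h^0(E\otimes L)$ are determined by finitely many of them. Indeed, once the degree of $L$ on a component is large, raising it by one adds $r$ to $h^0$. Once it is very negative, lowering it changes nothing. So a general member of an irreducible family of such bundles minimizes all these numbers at once.

\begin{proposition}\label{moduli}
Let $(r,e)=(2,4)$ or $(3,3)$. If $C'$ has at least $e$ ends, then \textup{(S)} does not imply specialization in rank $r$.
\end{proposition}
\begin{proof}
Choose $e$ ends of $C'$. In the $i$th corresponding piece of $C$, let $T_i$ be the component containing the persistent node $p_i$. Let $\OC^\circ$ be the union of the remaining $\OC_j$, which is connected. For a tuple $\mathbf G=(G^1,\dots,G^e)$ of flags in $k^r$, let $E(\mathbf G)$ be $\OO^r$ on $C^\circ$, be $\bigoplus_{a=1}^r\OO(a)$ on $T_i$ with its Harder--Narasimhan flag glued to $G^i$, and be trivial on all other components. Define $E'(\mathbf G)$ on $C'$ in the same way. Using sums of line bundles on the end pieces, we see that $E'(\mathbf G)$ specializes to $E(\mathbf G)$. So if $\mathbf G$ is general, $(E'(\mathbf G),E(\mathbf F))$ satisfies (S) for every tuple $\mathbf F$.

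Suppose $\EE$ is a specialization of $E'(\mathbf G)$ to $E(\mathbf F)$. It is trivial on $\OC^\circ$, since $H^1(\OO_{C^\circ})=0$. By Proposition \ref{piece}, the limit at $p_i$ of the generic Harder--Narasimhan flag is the value of a broken flag of at least the same degree on the $i$th end piece. Such a broken flag must be the Harder--Narasimhan flag on $T_i$ and have no jumps. So this limit is $F^i$. Hence $\mathbf F$ lies in the closure of the $PGL_r$-orbit of $\mathbf G$. As $r^2-1<e\binom r2$, we can choose $\mathbf F$ outside that closure.
\end{proof}

\begin{remark}
The second paragraph works for any $r$, any $e\ge3$ and any $\mathbf G$, up to the dimension count. Conversely, if $\mathbf F$ is in the orbit closure of $\mathbf G$, then after a base change some translate of $\mathbf G$ by $GL_r(K)$ has limit $\mathbf F$. Gluing along this translate gives a specialization.
\end{remark}

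The last construction generalizes Example \ref{example}.

\begin{proposition}\label{branched}
Let $(r,e)=(3,4)$ or $(4,3)$. If $C$ has at least $e$ ends, then \textup{(S)} does not imply specialization in rank $r$.
\end{proposition}
\begin{proof}
Choose ends $T_1,\dots,T_e$ of $C$. Let $X$ be the union of the other components, marked at the points $p_i=X\cap T_i$. Let $\sigma:X\to\bar X$ be its stabilization. We consider maps $M\xrightarrow{u}V\xrightarrow{v}Q$ on $\bar X$ of the following kind.
\begin{itemize}
\item If $r=3$, embed $\bar X$ as a plane conic, possibly reducible. No three of the $p_i$ are collinear. Put $M=\OO_{\bar X}(-1)$, $V=\OO^3$ and $Q=\OO_{\bar X}(1)$. We require the coordinates of $u$, and those of $v$, to be a basis of the linear forms.
\item If $r=4$, then $\bar X=\PP^1$. Put $M=\OO(-1)$, $V=\OO^2\oplus\OO(1)^2$ and $Q=\OO(2)$. We require $u_1,u_2$, and also $v_3,v_4$, to be a basis of the linear forms.
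\end{itemize}
Such maps vanish nowhere. Up to a twist, the setup is symmetric under duality, which exchanges $u$ and $v$.

Let $Z^+$ be the space of pairs for which $vu$ vanishes at all $p_i$, and let $Z\subset Z^+$ be defined by $vu=0$. The space $Z$ is nonempty. For $r=3$, write the conic as $xy=\epsilon z^2$ and take $u=(x,y,z)$, $v=(y+z,z,-x-y-\epsilon z)$. For $r=4$, choose $u,v_3,v_4$ and solve for $v_1,v_2$. For each allowed $u$, the map $v\mapsto vu$ from $\Hom(V,Q)$ to $\Hom(M,Q)$ is surjective. The target has dimension $e+1$, and its sections vanishing at all $p_i$ form a line. So $Z$ and $Z^+$ are open in vector bundles over the space of allowed $u$. They are irreducible, and $Z\ne Z^+$.

For $(u,v)\in Z^+$, let $P_i\subset H_i$ be the image of $u(p_i)$ and the kernel of $v(p_i)$. Let $E_{u,v}$ be $\sigma^*V$ on $X$ and $\OO(1)\oplus\OO^{r-2}\oplus\OO(-1)$ on $T_i$, with the Harder--Narasimhan filtration glued to $P_i\subset H_i$. Then $u$ and $v$ extend to nowhere vanishing maps $\tilde M\to E_{u,v}\to\tilde Q$, where $\tilde M$ and $\tilde Q$ have degrees $1$ and $-1$ on each $T_i$.

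\emph{Claim.} Choose one of $P_i,H_i$ for each $i$. The resulting map from $Z$ to a product of $e$ projective spaces is dominant.

By duality, we may assume that at most $e/2$ hyperplanes are chosen. A general $u$ gives a general tuple $(P_i)$. For $r=3$, this is the transitivity of $PGL_3$ on quadruples in general position. For $r=4$, the ratio $u_1:u_2$ and then the quadrics $u_3,u_4$ can be prescribed generally at three points. Now fix $u$. By irreducibility we may allow any $v$ with $vu=0$. For $r=3$, take $v=\det(o,u,\cdot)$ for a constant vector $o$. Then $H_i=\langle o,P_i\rangle$, so any two of the $H_i$ can be made general among planes containing their $P_i$. For $r=4$, the forms $v_3,v_4$ are arbitrary, and we may add to $(v_1,v_2)$ the product of $(u_2,-u_1)$ with any linear form. So any one $v(p_i)$ is arbitrary in $P_i^\perp$. This proves the claim.

For any $L$, the image of $H^0(T_i,E_{u,v}\otimes L)$ in the fiber at $p_i$ is $0$, $P_i$, $H_i$ or everything, according to $\deg L|_{T_i}$. So $h^0(E_{u,v}\otimes L)$ is pulled back from an upper semicontinuous function on one of the products in the claim. Let $E_0$ and $E$ come from general points of $Z$ and $Z^+$. The claim gives
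\[
h^0(E\otimes L)\ge h^0(E_0\otimes L)\qquad\text{for all }L.
\]
Also, $\PP\Hom(M,V)$ has dimension $e(r-1)$, so the dominant map $[u]\mapsto(P_i)$ has finite general fibers. The fiber through $[u]$ is open in $\PP\Hom(\tilde M,E)$. Hence $\dim\Hom(\tilde M,E)=1$, and dually $\dim\Hom(E,\tilde Q)=1$.

By Lemma \ref{lift}, extend $E_0$ to $\OC$ together with the filtration $\tilde M\subset\ker(E_0\to\tilde Q)\subset E_0$. Let $E'$ be the generic fiber. Then $(E',E)$ satisfies (S), and there are nonzero maps $\tilde M'\to E'\to\tilde Q'$ with composite zero.

Suppose $\EE$ is a specialization of $E'$ to $E$, and let $\mathcal M,\mathcal Q$ extend $\tilde M,\tilde Q$. The free $R$-modules $\Hom(\mathcal M,\EE)$ and $\Hom(\EE,\mathcal Q)$ are nonzero, and their reductions inject into one-dimensional spaces. So they have rank one, and their generators restrict to nonzero multiples of our maps on both fibers. The composite of the generators is zero on $C'$, hence zero. This contradicts $vu\ne0$ for $E$.
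\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Sufficiency was shown in the first three subsections. For necessity, by Propositions \ref{thin}, \ref{moduli} and \ref{branched}, it remains to turn a counterexample $(E',E)$ of rank $r$ into one of rank $r+1$. Choose a line bundle $N$ on $C$ so positive that $\Hom(N,E)=0$ and $\Hom(N',E')=0$. The pair $(E'\oplus N',E\oplus N)$ satisfies (S). In a specialization of this pair, the maps from $N$ and $N'$ would form one-dimensional spaces on the two fibers. So the inclusion of $N$ would extend to a line subbundle with generic fiber the summand $N'$. The quotient would be a specialization of $E'$ to $E$, a contradiction.
\end{proof}

\end{document}
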